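\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title{Universality of Nonstandard Large Deviations\\ for Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sample covariance matrices $XX^\top$ built from an $n\times p$ array of i.i.d.\ sub-Gaussian entries, when $p/n\to\infty$ at an arbitrary rate. We prove full large deviation principles for the empirical eigenvalue measure at speed $n^2$, and for the weighted spectral measure and the extreme eigenvalues at speed $n$. The rate functions depend on the entries only through their fourth moment, and they change form when this moment exceeds $3$. These results come from a strong approximation theorem: $XX^\top-pI$ can be coupled with $\sqrt p$ times a Gaussian Wigner matrix so that, with probability at least $1-e^{-t}$, the difference has operator norm at most $C(n+t)$. The order $n$ is optimal. The proof uses a triangular representation of $XX^\top$, whose rows are transported one at a time to Gaussian vectors.
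\end{abstract}

\section{Introduction}

Let $X$ be an $n\times p$ matrix with i.i.d.\ real entries of mean zero and variance one. When $p$ is much larger than $n$, the natural normalization of the sample covariance matrix is
\begin{align}\label{eq:W}
W_n=\frac{1}{\sqrt{np}}\big(XX^\top-pI_n\big).
\end{align}
Suppose that $p/n\to\infty$ and that the entries have a finite fourth moment. Then the eigenvalue distribution of $W_n$ converges to the semicircle law \cite{BY88} and the largest eigenvalue converges to $2$ \cite{CP12}.

The large deviations from these limits have been studied for normal entries, where $XX^\top$ belongs to the Laguerre ensemble. Jiang and Li \cite{JL15} proved a large deviation principle (LDP) for the empirical eigenvalue measure when $p\gg n^2$. G\"otz and Nagel \cite{GN25} proved an LDP for the weighted spectral measure in the whole range $p\gg n$. Both rate functions are those of the Gaussian ensemble \cite{BG97,GR11,GNR16}. The proofs use the explicit eigenvalue density or the tridiagonal model, and neither is available for other entries.

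For non-Gaussian entries, much less is known. An LDP at speed $n^2$ for the empirical measure of a matrix with, say, Bernoulli entries is a well-known open problem, see \cite{Gui21}. The LDPs of \cite{BC14,Gro17} concern heavier tails and smaller speeds. For the largest eigenvalue of Wigner matrices, and of covariance matrices with $p$ proportional to $n$, the Gaussian rate function persists for sharp sub-Gaussian entries \cite{GH20}. For general sub-Gaussian Wigner matrices it depends on the law of the entries in a complicated way \cite{AGH21,CDG23}. For $p\gg n$, deviations of the extreme eigenvalues at the much larger speed $p$ are studied in \cite{FHK08}.

One may try to compare $W_n$ with a Gaussian matrix directly. For normal entries, the two are close in total variation exactly when $p\gg n^3$ \cite{JL15,BDER16}. Extensions to other entries, in total variation \cite{BG18} or in the Euclidean Wasserstein distance \cite{FK22}, also require $p\gg n^3$. General universality theorems such as \cite{BvH24} apply to much smaller $p$, but they compare spectra rather than the matrices themselves.

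We show that in operator norm the threshold is $p\gg n$. For any sub-Gaussian law of the entries, $W_n$ can be coupled with a Gaussian Wigner matrix at the optimal distance $\sqrt{n/p}$ (Theorem \ref{thm:coupling}). The tails of the error are negligible at both speeds $n$ and $n^2$. We deduce full LDPs for the empirical measure (Theorem \ref{thm:emp}) and for the spectral measure and the extreme eigenvalues (Theorem \ref{thm:spec}), assuming only $p/n\to\infty$. The rate functions depend on the entries only through the fourth moment $\kappa$. For $\kappa\le 3$ they are the Gaussian ones up to an explicit quadratic term, and for $\kappa>3$ a new term appears. We are not aware of an earlier full LDP at speed $n^2$ for the spectrum of a matrix built from Bernoulli entries. The regime of bounded $p/n$ is not settled here.

In place of the tridiagonal model we use Bartlett's triangular decomposition \cite{Bar33}. Its rows are not Gaussian, but each is a projection of a vector with independent coordinates. We expose one row at a time, as is done for relative entropy in \cite{BG18}, and transport it to a Gaussian vector along the Ornstein--Uhlenbeck flow. This way of constructing couplings goes back to \cite{OV00}, and it was combined with Stein's method in \cite{LNP15,Bon20,FK23}. The new estimate is an exponential moment bound for the displacement in a fixed direction, which exploits the delocalization of the projection.

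The theorems are stated in Section \ref{sec:results}. Section \ref{sec:tri} describes the triangular representation, and Section \ref{sec:proofs} contains the proofs.

\section{Results}\label{sec:results}

Unless stated otherwise, the entries $X_{ij}$ are i.i.d.\ real random variables with
\begin{align}\label{eq:subg}
\EE X_{11}=0,\qquad \EE X_{11}^2=1,\qquad \EE e^{c_0X_{11}^2}<\infty\ \text{ for some } c_0>0 .
\end{align}
We put $\kappa=\EE X_{11}^4$, so that $\kappa=1$ for symmetric signs and $\kappa=3$ for normal entries. Constants $c,C>0$ depend only on the law of $X_{11}$ and may change from line to line. In all limit theorems, $n\to\infty$ and $p=p_n$ satisfies $p/n\to\infty$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $W_n$, with orthonormal eigenvectors $u_1,\dots,u_n$. The empirical measure and the weighted spectral measure are
\begin{align*}
\bar\mu_n=\frac1n\sum_{i=1}^n\delta_{\lambda_i},\qquad \mu_n=\sum_{i=1}^n\langle u_i,e_1\rangle^2\delta_{\lambda_i}.
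\end{align*}
We write $m_k(\mu)$ for the $k$-th moment of $\mu$ and $\musc$ for the semicircle law on $[-2,2]$.

\subsection{Gaussian Approximation in Operator Norm}

Let $G$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent centered normal variables, with variance $1$ off the diagonal and variance $\kappa-1$ on it. For $\kappa=3$ this is the Gaussian orthogonal ensemble (GOE). We denote by $\|M\|$ the operator norm of a matrix, by $\|M\|_F$ its Frobenius norm, and by $\|M\|_{(k)}$ the sum of its $k$ largest singular values.

\begin{thm}\label{thm:coupling}
Let $p>n\ge1$ and $L=\log(ep/n)$. There is a coupling of $X$ and $G$ such that $\mathcal E=XX^\top-pI_n-\sqrt p\,G$ satisfies, for all $t\ge0$ and $1\le k\le n$,
\begin{align}
P\big(\|\mathcal E\|>C(n+t)\big)&\le e^{-t},\label{eq:op}\\
P\big(\|\mathcal E\|_{(k)}>CL^{3/2}(kn+t)\big)&\le e^{-t}.\label{eq:kyfan}
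\end{align}
Conversely, if $n\ge3$, every coupling satisfies $\EE\|\mathcal E\|^2\ge cn^2$.
\end{thm}

The classical bound on $\|XX^\top-pI_n\|$ at confidence $1-e^{-t}$ is $C\sqrt{p(n+t)}+C(n+t)$, see \cite[Theorem 4.6.1]{Ver18}. By \eqref{eq:op}, its first term comes entirely from a Gaussian matrix. For $n=1$, \eqref{eq:op} is the Koml\'os--Major--Tusn\'ady approximation \cite{KMT75} at a single time. We do not claim that the logarithm in \eqref{eq:kyfan} is necessary.

\subsection{Nonstandard Large Deviations for the Empirical Measure}

A sequence $(Z_n)_n$ satisfies an LDP with speed $a_n$ and rate function $\mathcal I$ if $\mathcal I$ is lower semicontinuous and, for every Borel set $A$, all limit points of $a_n^{-1}\log P(Z_n\in A)$ lie between $-\inf_{A^\circ}\mathcal I$ and $-\inf_{\bar A}\mathcal I$. The rate function is good if its level sets are compact.

Let $\mathcal P_1$ be the space of probability measures on $\RR$ with finite mean, equipped with the Wasserstein distance of order one. The rate function of Ben Arous and Guionnet \cite{BG97} for the GOE is
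\begin{align*}
\bar{\mathcal I}_G(\mu)=\frac12m_2(\mu)-\iint\log|x-y|\,d\mu(x)\,d\mu(y)-\frac34 ,
\end{align*}
with the value $+\infty$ if $m_2(\mu)=\infty$. We set
\begin{align*}
\chi=\frac1{\kappa-1}-\frac12\qquad\text{and, if $\kappa>3$,}\qquad \alpha=\frac{\kappa-1}{\kappa-3}=-\frac1{2\chi}>1 .
\end{align*}
For $\kappa=1$ we use the conventions $\chi=\infty$ and $\infty\cdot0=0$.

For compactly supported $\nu$ and for $m_2(\mu)<\infty$, Guionnet and Zeitouni \cite{GZ02} proved the existence of the limiting spherical integral
\begin{align}\label{eq:HCIZ}
\bar J(\nu,\mu)=\lim_{n\to\infty}\frac2{n^2}\log\int\exp\Big(\frac n2\tr(D_nO\Lambda_nO^\top)\Big)\,dO .
\end{align}
Here $dO$ is the Haar probability measure on the orthogonal group. The matrices $D_n,\Lambda_n$ are diagonal, their empirical measures converge to $\nu,\mu$, and $\|D_n\|$ and $n^{-1}\tr\Lambda_n^2$ are bounded. We put $\bar{\mathcal H}_\kappa=0$ for $\kappa\le3$, and for $\kappa>3$
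\begin{align*}
\bar{\mathcal H}_\kappa(\mu)=\sup\Big\{\bar J(\nu,\mu)-\frac\alpha2m_2(\nu)\ :\ \nu\text{ compactly supported},\ m_1(\nu)=0\Big\}.
\end{align*}

\begin{thm}\label{thm:emp}
The empirical measures $\bar\mu_n$ satisfy an LDP in $\mathcal P_1$ with speed $n^2/2$ and good rate function
\begin{align*}
\bar{\mathcal I}(\mu)=\bar{\mathcal I}_G(\mu)+\chi\,m_1(\mu)^2-\bar{\mathcal H}_\kappa(\mu),
\end{align*}
where $\bar{\mathcal I}(\mu)=+\infty$ if $\bar{\mathcal I}_G(\mu)=+\infty$.
\end{thm}

The same LDP then holds in the weak topology. For symmetric signs, the rate is $\bar{\mathcal I}_G(\mu)$ if $\mu$ is centered and $+\infty$ otherwise. For real normal entries, the theorem weakens the condition $p\gg n^2$ of \cite{JL15} to $p\gg n$.

\subsection{Nonstandard Large Deviations for the Spectral Measure}

For a probability measure $\mu$ let $E(\mu)=\operatorname{supp}\mu\setminus[-2,2]$. The rate function in \cite{GN25} is the Killip--Simon functional \cite{KS03}
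\begin{align*}
\mathcal I_G(\mu)=\mathcal K(\musc|\mu)+\sum_{x\in E(\mu)}\mathcal F(x),\qquad \mathcal F(x)=\int_2^{|x|}\sqrt{y^2-4}\,dy ,
\end{align*}
where $\mathcal K$ is the relative entropy and the sum is infinite if $E(\mu)$ is uncountable. If $\mathcal I_G(\mu)<\infty$, then $\mu$ is the spectral measure of a bounded Jacobi matrix. We write $\mu'$ for the spectral measure of this matrix with its first row and column removed.

For $|x|=z+1/z$ with $z\ge1$, and for $\theta\ge0$, the rank one analogue of \eqref{eq:HCIZ} is
\begin{align*}
J(\theta,x)=\begin{cases}\theta^2/2&\text{if }\theta z\le1,\\ \theta|x|-1-\log(\theta z)-1/(2z^2)&\text{if }\theta z>1.\end{cases}
\end{align*}
We put $\mathcal H_\kappa=0$ for $\kappa\le3$, and for $\kappa>3$
\begin{align*}
\mathcal H_\kappa(x)=\sup_{\theta\ge0}\Big\{J(\theta,x)-\frac\alpha2\theta^2\Big\}.
\end{align*}
Finally, let $\mathcal F_\kappa=\mathcal F-\mathcal H_\kappa$.

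\begin{thm}\label{thm:spec}
\begin{enumerate}
\item[(a)] For each $k\ge1$, the vector $(\lambda_1,\dots,\lambda_k,\lambda_{n-k+1},\dots,\lambda_n)$ satisfies an LDP with speed $n/2$. The good rate function is $\sum_{i=1}^{2k}\mathcal F_\kappa(x_i)$ if $x_1\ge\dots\ge x_k\ge2$ and $-2\ge x_{k+1}\ge\dots\ge x_{2k}$, and it is $+\infty$ otherwise.
\item[(b)] The spectral measures $\mu_n$ satisfy an LDP in the weak topology with speed $n/2$ and good rate function
\begin{align*}
\mathcal I(\mu)=\mathcal I_G(\mu)+\chi\,m_1(\mu)^2-\sum_{x\in E(\mu')}\mathcal H_\kappa(x),
\end{align*}
where $\mathcal I(\mu)=+\infty$ if $\mathcal I_G(\mu)=+\infty$.
\end{enumerate}
\end{thm}

Let us describe $\mathcal F_\kappa$ for $\kappa>3$. If $|x|>2$, the function $\theta\mapsto J(\theta,x)-\theta^2/2$ vanishes on $[0,1/z]$ and attains its maximum $\mathcal F(x)$ only at $\theta=z$. Hence the continuous function $\mathcal F_\kappa$ is positive for $|x|>2$ and equals $\mathcal F$ near $\pm2$. As $|x|\to\infty$, however, $\mathcal F_\kappa(x)\sim x^2/(\kappa-1)$ while $\mathcal F(x)\sim x^2/2$. Thus the largest eigenvalue has the Gaussian rate function if and only if $\kappa\le3$. The reason is that for $\kappa>3$ a distant outlier is produced more cheaply with the help of one unusually long row of $X$.

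The distance $\sqrt{n/p}$ in Theorem \ref{thm:coupling} is also the size of the corrective shift in the moderate deviation principle of \cite{GN25}. If $\kappa=3$, both $W_n$ and the real Laguerre matrix lie within $C\sqrt{n/p}$ of one GOE matrix with probability at least $1-2e^{-n}$. That principle therefore holds for all such entries at the speeds $b_n\gg n^2/p$, $1\ll b_n\ll n$, which are those where the shift vanishes.

\subsection{On the assumptions}

The condition $p/n\to\infty$ is necessary for the semicircle limit. The tail condition in \eqref{eq:subg} is necessary too, if Theorem \ref{thm:emp} is to hold for all such sequences.

To see this, suppose that $\kappa<\infty$ but $X_{11}$ is not sub-Gaussian. There are sequences $t\to\infty$ and $\varepsilon\to0$ with $P(|X_{11}|>t)\ge e^{-\varepsilon t^2}$, and by enlarging $\varepsilon$ we may assume $\varepsilon^{1/2}t^2\to\infty$. Take $n^2\sim\varepsilon^{1/2}t^2$ and $p\sim\varepsilon^{-1/2}n$. The event $\{|X_{11}|>t\}$ has probability $e^{-o(n^2)}$. Given this event, Chebyshev's inequality shows that $m_1(\bar\mu_n)=n^{-3/2}p^{-1/2}\sum_{i,j}(X_{ij}^2-1)$ tends to infinity in probability. This excludes an LDP in $\mathcal P_1$ with speed $n^2$ and a good rate function.

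If no tail bound is asked for, four moments suffice for the approximation.

\begin{cor}\label{cor:four}
Suppose only that the entries are i.i.d.\ with mean zero, variance one and finite fourth moment, and that $p/n\to\infty$. Then $W_n$ can be coupled with GOE matrices $G_n$ so that $\|W_n-G_n/\sqrt n\|\to0$ in probability.
\end{cor}

\section{Triangular representations}\label{sec:tri}

\subsection{The Bartlett decomposition}

Let $x_1,\dots,x_n\in\RR^p$ be the rows of $X$. Add the row $x_0=(1,\dots,1)$ and call the extended matrix $\bar X$. The Gram--Schmidt procedure applied to $x_0,\dots,x_n$ gives orthonormal vectors $q_0=x_0/\sqrt p,\ q_1,\dots,q_n$. If $x_i$ lies in the span of $q_0,\dots,q_{i-1}$, we choose $q_i$ orthogonal to this span by a fixed measurable rule, which is possible since $p>n$.

Let $Q$ be the matrix with rows $q_0,\dots,q_n$, and let $Q_i$ be the matrix with rows $q_0,\dots,q_{i-1}$. Note that $Q_i$ depends only on $x_1,\dots,x_{i-1}$. The matrix $T=(\langle x_i,q_l\rangle)_{0\le i,l\le n}$ is lower triangular with nonnegative diagonal, and $\bar X=TQ$. With $B=T-\sqrt p\,I_{n+1}$ we obtain
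\begin{align}\label{eq:bartlett}
\bar X=\sqrt p\,Q+BQ,\qquad \langle x_i,x_l\rangle=\sqrt p\,T_{il}+(BB^\top)_{il}\quad(l<i).
\end{align}

The diagonal of $XX^\top$ needs one more variable per row. Let $\kappa_3=\EE X_{11}^3$ and $\tau=(\kappa-1-\kappa_3^2)^{1/2}$, and write
\begin{align*}
X_{ij}^2-1=\kappa_3X_{ij}+\tau\eta_{ij}.
\end{align*}
This defines $\eta_{ij}$ if $\tau>0$. If $\tau=0$, we let the $\eta_{ij}$ be i.i.d.\ symmetric signs independent of $X$. In both cases the vectors $(X_{ij},\eta_{ij})$ are i.i.d.\ and centered, with covariance $I_2$ and a sub-exponential second coordinate. For $1\le i\le n$ put
\begin{align}\label{eq:S}
S_i=(S_{i0},\dots,S_{ii})=\Big(Q_ix_i,\ p^{-1/2}\sum_{j=1}^p\eta_{ij}\Big)\in\RR^{i+1}.
\end{align}
Then $S_{il}=T_{il}$ for $l<i$, and $|x_i|^2-p=\sqrt p\,(\kappa_3S_{i0}+\tau S_{ii})$.

For an array $s=(s_1,\dots,s_n)$ with $s_i\in\RR^{i+1}$, let $\Gamma(s)$ be the symmetric $n\times n$ matrix with entries $\Gamma(s)_{il}=s_{il}$ for $1\le l<i$ and $\Gamma(s)_{ii}=\kappa_3s_{i0}+\tau s_{ii}$. We arrive at the identity
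\begin{align}\label{eq:rep}
XX^\top-pI_n=\sqrt p\,\Gamma(S)+\off(BB^\top),
\end{align}
where $\off$ deletes row and column $0$ and sets the diagonal to zero. If $g$ is an array of independent standard normal variables, then $\Gamma(g)$ has the law of $G$.

\subsection{Estimates for the random factors}

We will use three standard facts.

\begin{enumerate}
\item[(F1)] If $V$ is centered and $\|V\|_{L^r}\le a\sqrt r+br$ for all $r\ge2$, then $\log\EE e^{\lambda V}\le C\lambda^2(a^2+b^2)$ for $|\lambda|\le c/b$. Conversely, if $\log\EE e^{\lambda V}\le\lambda^2a^2$ for $|\lambda|\le1/b$, then $\|V\|_{L^r}\le C(a\sqrt r+br)$ for all $r\ge2$.
\item[(F2)] Let $w$ have independent, centered, uniformly sub-Gaussian coordinates, and let $g$ be standard Gaussian. There is a constant $K$, depending only on the sub-Gaussian bound, with $\EE f(w)\le\EE f(Kg)$ for all convex $f\ge0$. This is symmetrization and contraction, see \cite[Lemma 4.6]{LT91}. Apply it to powers of a convex $\ell$-Lipschitz function $f\ge0$ and use Gaussian concentration. This gives
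\begin{align*}
P\big(f(w)>C\,\EE f(Kg)+C\ell\sqrt t\,\big)\le e^{-t},\qquad t\ge1 .
\end{align*}
\item[(F3)] The unit ball of a $d$-dimensional normed space has a $\frac14$-net with at most $9^d$ points. The supremum of a bilinear form over two unit balls is at most twice its maximum over two such nets, and the same holds for a seminorm and one net.
\end{enumerate}
In tail bounds such as \eqref{eq:op}, a constant factor in front of $e^{-t}$ can be absorbed into $C$. We do this without comment.

\begin{lem}\label{lem:B}
For $1\le k\le n$ and $t\ge0$ we have $P\big(\|BB^\top\|_{(k)}>C(kn+t)\big)\le e^{-t}$.
\end{lem}

\begin{proof}
The quantity $\|MM^\top\|_{(k)}^{1/2}$ is a norm of $M$. It is the maximum of $\tr(U^\top MV)$ over $U,V\in\RR^{(n+1)\times k}$ with $\|U\|\le1$ and $\|V\|_F\le1$. Let $B_0$ be the strictly lower triangular part of $B$. Then
\begin{align*}
\tr(U^\top B_0V)=\sum_{i=1}^n\langle x_i,Q_i^\top h_i\rangle
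\end{align*}
for deterministic vectors $h_i$ with $\sum_i|h_i|^2\le\|UV^\top\|_F^2\le1$. Since $x_i$ is independent of the earlier rows and $|Q_i^\top h_i|=|h_i|$, successive conditioning bounds the Laplace transform of this sum by $e^{C\lambda^2}$. By (F3), the claim holds for $B_0$.

For the diagonal part, $B_{00}=0$. For $i\ge1$, the identity $T_{ii}^2=|x_i|^2-|Q_ix_i|^2$ gives
\begin{align*}
|B_{ii}|\le\big||x_i|-\sqrt p\,\big|+|Q_ix_i| .
\end{align*}
The numbers $|Q_ix_i|^2$ are diagonal entries of $B_0B_0^\top$, so any $k$ of them sum to at most $\|B_0B_0^\top\|_{(k)}$. The variables $|x_i|-\sqrt p$ are independent and uniformly sub-Gaussian \cite[Theorem 3.1.1]{Ver18}. Hence their squares sum to at most $C(n+t)$ with probability at least $1-e^{-t}$.
\end{proof}

Next we show that the row space of $Q$ is delocalized. Let
\begin{align*}
\mathcal O=\Big\{z\in\RR^p:\ \sum_{j=1}^pe^{z_j^2}\le2p\Big\}.
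\end{align*}
For $N\ge1$, let $|\cdot|_N$ be the norm on $\RR^p$ with unit ball $\{z+z'':z\in\mathcal O,\ |z''|\le\sqrt N\}$. It is monotone in the absolute values of the coordinates, and $|x_0|_N\le2$.

\begin{lem}\label{lem:flat}
There is a constant $K_1\ge1$ such that for every $N\ge n$, with probability at least $1-e^{-N}$,
\begin{align}\label{eq:flat}
\sqrt p\,|Q^\top u|_N\le K_1|u|\qquad\text{for all }u .
\end{align}
\end{lem}

\begin{proof}
For a unit vector $u\in\RR^n$, the coordinates of $X^\top u$ are independent, centered and uniformly sub-Gaussian. Let $K$ be as in (F2), and let $f$ be the Euclidean distance to the convex set $4K\mathcal O$. Markov's inequality gives $P(f(Kg)=0)\ge1/3$, so $\EE f(Kg)\le C$ by Gaussian concentration. By (F2), with probability at least $1-e^{-5N}$,
\begin{align*}
|X^\top u|_N\le4K+f(X^\top u)/\sqrt N\le C .
\end{align*}
By (F3), such a bound holds for all unit vectors with probability at least $1-e^{-2N}$. It extends to $\bar X$ because $|x_0|_N\le2$. Finally, $\sqrt p\,Q^\top u=\bar X^\top u-Q^\top B^\top u$ by \eqref{eq:bartlett}, and $\|B\|\le C\sqrt N$ with probability at least $1-e^{-2N}$ by Lemma \ref{lem:B}.
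\end{proof}

We call a matrix with orthonormal rows in $\RR^p$ \emph{$N$-flat} if it satisfies \eqref{eq:flat}. Every matrix with orthonormal rows is $p$-flat. If $Q$ is $N$-flat, then so is each $Q_i$.

\section{Proofs}\label{sec:proofs}

\subsection{Overview of the proof strategy}

By Lemma \ref{lem:B}, the second term in \eqref{eq:rep} already has the size allowed in Theorem \ref{thm:coupling}. It remains to couple each $S_i$, conditionally on the earlier rows, with a standard Gaussian vector $g_i$. A bound on the length of $S_i-g_i$ would only control a Frobenius norm. We therefore bound the exponential moments of $S_i-g_i$ in each direction (Lemma \ref{lem:row}). These errors are martingale differences, so the bounds can be added over the rows and combined with a net argument.

Theorem \ref{thm:coupling} reduces both LDPs to the matrix $G/\sqrt n$. This matrix is not orthogonally invariant unless $\kappa=3$, and its diagonal matters at both speeds. For $\kappa\le3$ we compare it with the GOE in both directions. For $\kappa>3$ we write it as a GOE matrix plus an independent diagonal matrix.

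\subsection{Coupling of a single row}

\begin{lem}\label{lem:row}
Let $1\le i\le n$, and let $S$ be the vector \eqref{eq:S} with $Q_i$ replaced by a deterministic $i\times p$ matrix $Q$ with orthonormal rows. There is a coupling of $S$ with $g\sim\mathcal N(0,I_{i+1})$, depending measurably on $Q$, such that $\Delta=\sqrt p\,(S-g)$ has the following properties for all $\theta=(\theta',\theta_*)\in\RR^i\times\RR$ with $|\theta|\le1$.
\begin{enumerate}
\item[(a)] Let $s\ge1$, and let $\delta$ be the Euclidean distance from $\sqrt p\,Q^\top\theta'$ to the cube $[-s|\theta|,s|\theta|]^p$. Then
\begin{align*}
\log\EE e^{\lambda\langle\theta,\Delta\rangle}\le C\lambda^2\big(L^2s^2n|\theta|^2+\delta^2\big)\qquad\text{for }|\lambda|\le\frac c{Ls}.
\end{align*}
\item[(b)] If $Q$ is $N$-flat for some $N\ge n$, then
\begin{align*}
\log\EE e^{\lambda\langle\theta,\Delta\rangle}\le C\lambda^2N|\theta|^2\qquad\text{for }|\lambda|\le c .
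\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_j=(X_{ij},\eta_{ij})\in\RR^2$ and write $S=Aw=\sum_{j=1}^pA_jw_j$, where $A_j\in\RR^{(i+1)\times2}$. Then $AA^\top=I_{i+1}$ and
\begin{align*}
\sqrt p\,A_j^\top\theta=\big(\sqrt p\,(Q^\top\theta')_j,\ \theta_*\big).
\end{align*}
Let $Z\sim\mathcal N(0,I_{i+1})$ be independent of $w$, and let $\zeta=A^\top Z$, with blocks $\zeta_j=A_j^\top Z$.

\medskip\noindent\emph{Step 1: the coupling.}
For $0\le\varphi\le\pi/2$ put
\begin{align*}
S_\varphi=S\cos\varphi+Z\sin\varphi,\qquad b_\varphi(y)=\EE[Z\cos\varphi-S\sin\varphi\mid S_\varphi=y].
\end{align*}
For smooth compactly supported $h$ we have $\frac d{d\varphi}\EE h(S_\varphi)=\EE\langle\nabla h(S_\varphi),b_\varphi(S_\varphi)\rangle$, and $\EE|b_\varphi(S_\varphi)|^2\le i+1$. By the superposition principle \cite[Theorem 8.2.1]{AGS08}, there is a random absolutely continuous path $\gamma$ on $[0,\pi/2]$ with $\dot\gamma_\varphi=b_\varphi(\gamma_\varphi)$ almost everywhere, such that $\gamma_\varphi$ has the law of $S_\varphi$ for every $\varphi$. Our coupling is the law of $(\gamma_0,\gamma_{\pi/2})$.

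For $\varphi>0$, Bayes' formula shows that $b_\varphi(y)$ and its derivative in $y$ are continuous in $(\varphi,y,Q)$. The path is therefore the unique solution of the differential equation with endpoint $\gamma_{\pi/2}$. It follows that $\gamma_0=\lim_{\varphi\downarrow0}\gamma_\varphi$ is a Borel function of $(Q,\gamma_{\pi/2})$, which gives the measurability.

Fix $r\ge2$. Minkowski's inequality and the substitution $\sigma=\tan\varphi$ yield
\begin{align}\label{eq:mink}
\|\langle\theta,\Delta\rangle\|_{L^r}\le\big[\sqrt p\,A^\top\theta\big]_r,
\end{align}
where the seminorm $[\,\cdot\,]_r$ on $(\RR^2)^p$ is defined by
\begin{align*}
[v]_r=\int_0^\infty\big\|\EE[\langle v,\zeta-\sigma w\rangle\mid S+\sigma Z]\big\|_{L^r}\,\frac{d\sigma}{(1+\sigma^2)^{3/2}} .
\end{align*}
The first coordinates of the $w_j$ are independent and sub-Gaussian. Dropping the conditional expectation thus gives
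\begin{align}\label{eq:trivial}
[v]_r\le C\sqrt r\,|v|\qquad\text{if the second coordinate of each $v_j$ is zero.}
\end{align}

\medskip\noindent\emph{Step 2: a formula for the velocity.}
Let $w'$ be a copy of $w$ independent of $(w,Z)$. Put $d_j=(w_j-w_j')/2$ and
\begin{align*}
\vartheta_j=\frac{\langle d_j,\zeta_j\rangle}{\sigma}+\frac{|A_jd_j|^2}{\sigma^2},\qquad R_j=\zeta_j-2\sigma d_j\tanh\vartheta_j .
\end{align*}
We claim that
\begin{align}\label{eq:tanh}
\EE[\zeta_j-\sigma w_j\mid S+\sigma Z]=\EE[R_j\mid S+\sigma Z].
\end{align}
Since $w_j'$ is centered and independent of $S+\sigma Z$, we may replace $w_j$ by $2d_j$ on the left. Now condition on $(w_l)_{l\ne j}$ and on the unordered pair $\{w_j,w_j'\}$. Then $d_j=\epsilon d$ and $S+\sigma Z=m+\epsilon A_jd+\sigma Z$, where $d$ and $m$ are fixed and $\epsilon$ is a symmetric sign independent of $Z$. If we also condition on $S+\sigma Z$, the mean of $d_j$ becomes
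\begin{align*}
d\tanh\big(\sigma^{-2}\langle A_jd,\ \epsilon A_jd+\sigma Z\rangle\big)=d_j\tanh\vartheta_j .
\end{align*}
This proves \eqref{eq:tanh}.

Split $\langle v,R\rangle=U_\sigma+(1+\sigma)V_\sigma$, where $U_\sigma=\EE[\langle v,R\rangle\mid Z]$. By \eqref{eq:tanh},
\begin{align}\label{eq:split}
[v]_r\le\int_0^\infty\|U_\sigma\|_{L^r}\,\frac{d\sigma}{(1+\sigma^2)^{3/2}}+2\sup_{\sigma>0}\|V_\sigma\|_{L^r}.
\end{align}

\medskip\noindent\emph{Step 3: bounds for $U_\sigma$ and $V_\sigma$.}
Put $a_j=|\zeta_j|+\|A_j\|_F$ and $\rho=|Z|+\sqrt{i+1}$. Then
\begin{align}\label{eq:rho}
\sum_ja_j^2\le\rho^2,\qquad\|\rho\|_{L^{2r}}\le C\sqrt{n+r}.
\end{align}
Since $|\tanh y|\le\min(1,|y|)$ and $\min(1,y^2)\le|y|$, we have
\begin{align}\label{eq:tanhbound}
|\tanh\vartheta_j|\le\min(1,\,|d_j|a_j/\sigma).
\end{align}

Write $\EE[R_j\mid Z]=f_j(\zeta_j)$. The map $f_j:\RR^2\to\RR^2$ is odd because $d_j$ is symmetric, so $\EE U_\sigma=0$. Since $2\EE d_jd_j^\top=I_2$, its derivative is
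\begin{align*}
Df_j(\zeta_j)=2\,\EE\big[d_jd_j^\top\tanh^2\vartheta_j\mid Z\big].
\end{align*}
By \eqref{eq:tanhbound}, this matrix has norm at most $C\min(1,a_j/\sigma)^2$. As a function of $Z$, the variable $U_\sigma$ has gradient $\sum_jA_jDf_j(\zeta_j)v_j$, and $\|A\|=1$. The Maurey--Pisier inequality \cite{Pis86} states that $\|U-\EE U\|_{L^r}\le C\sqrt r\,\|\nabla U\|_{L^r}$ for a Lipschitz function $U$ of a standard Gaussian vector. It gives
\begin{align}\label{eq:U}
\|U_\sigma\|_{L^r}\le C\sqrt r\,\Big\|\Big(\sum_j|v_j|^2\min(1,a_j/\sigma)^4\Big)^{1/2}\Big\|_{L^r}.
\end{align}

Given $Z$, the variable $V_\sigma$ is the centered sum of the independent terms
\begin{align*}
\beta_j=-\frac{2\sigma}{1+\sigma}\langle v_j,d_j\rangle\tanh\vartheta_j .
\end{align*}
By \eqref{eq:tanhbound}, they satisfy both $|\beta_j|\le2|v_j||d_j|^2a_j$ and $|\beta_j|\le2|\langle v_j,d_j\rangle|$. We use the general inequality
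\begin{align*}
\log\EE e^{\lambda(\beta-\EE\beta)}\le\tfrac12\lambda^2\,\EE\big[\beta^2e^{|\lambda\beta|}\big],
\end{align*}
with the first bound for the square and the second in the exponent. The first coordinate of $d_j$ is sub-Gaussian and the second is sub-exponential. Thus, whenever the second coordinates of all $\lambda v_j$ are at most $c$ in absolute value, H\"older's inequality gives
\begin{align}\label{eq:V}
\log\EE\big[e^{\lambda V_\sigma}\mid Z\big]\le C\lambda^2\sum_j|v_j|^2e^{C\lambda^2|v_j|^2}a_j^2 .
\end{align}

\medskip\noindent\emph{Step 4: proof of (a).}
Suppose that $|v_j|\le b$ for all $j$. For $|\lambda|\le c/b$, the right side of \eqref{eq:V} is at most $C\lambda^2b^2\rho^2$. Applying (F1) conditionally on $Z$ and then \eqref{eq:rho}, we get $\|V_\sigma\|_{L^r}\le Cb\sqrt{r(n+r)}$. By \eqref{eq:U} and \eqref{eq:rho},
\begin{align*}
\|U_\sigma\|_{L^r}\le Cb\sqrt r\,\min\big(\sqrt p,\sqrt{n+r}/\sigma\big)\le Cb\sqrt{r(n+r)}\,\min\big(\sqrt{p/n},1/\sigma\big).
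\end{align*}
Hence $[v]_r\le CLb\sqrt{r(n+r)}$ by \eqref{eq:split}.

Clipping the first coordinates at $\pm s|\theta|$ gives $\sqrt p\,A^\top\theta=v+v''$, where $|v_j|\le2s|\theta|$ and $v''$ is as in \eqref{eq:trivial} with $|v''|=\delta$. By \eqref{eq:mink},
\begin{align*}
\|\langle\theta,\Delta\rangle\|_{L^r}\le C\big(Ls|\theta|\sqrt n+\delta\big)\sqrt r+CLs|\theta|\,r .
\end{align*}
Since $\Delta$ is centered, (a) follows from (F1).

\medskip\noindent\emph{Step 5: proof of (b).}
We may assume $N\le p$. By (F1), \eqref{eq:mink} and homogeneity, it suffices to show for $|\theta|=1$ that
\begin{align}\label{eq:goal}
\big[\sqrt p\,A^\top\theta\big]_r\le C\sqrt{r(N+r)} .
\end{align}
Write $\sqrt p\,Q^\top\theta'=K_1(z+z'')$ with $z\in\mathcal O$ and $|z''|\le\sqrt N$. The coordinates with $e^{z_j^2/2}>p/N$ contribute at most $\frac Np\sum_jz_j^2e^{z_j^2/2}\le2N$ to $|z|^2$, and we move them into $z''$. After this, $|z''|\le3\sqrt N$, and its contribution to \eqref{eq:goal} is bounded by \eqref{eq:trivial}.

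It remains to treat $v_j=(K_1z_j,\theta_*)$. The weights $\omega_j=e^{z_j^2/4}$ satisfy
\begin{align*}
\omega_j\le\sqrt{p/N},\qquad\sum_j\omega_j^2\le2p,\qquad|v_j|^2e^{C\lambda^2|v_j|^2}\le C\omega_j\quad\text{for }|\lambda|\le c .
\end{align*}
Flatness also controls the vector $a=(a_j)_j$. Indeed, $\sqrt p\,\big|(|\zeta_j|)_j\big|_N\le C|Z|$ by \eqref{eq:flat} and $|x_0|_N\le2$. Moreover $\|A_j\|_F=(\EE|\zeta_j|^2)^{1/2}\le C\,\EE|\zeta_j|$. Jensen's inequality then gives $\sqrt p\,|a|_N\le C\rho$, which means
\begin{align*}
\sqrt p\,a=C\rho\,(a'+a'')\qquad\text{with }a'\in\mathcal O,\ |a''|\le\sqrt N .
\end{align*}
The Cauchy--Schwarz inequality and the bounds on $\omega$ yield
\begin{align}\label{eq:weights}
\sum_j\omega_j\big(1+|a_j'|^4\big)\le Cp,\qquad\sum_j\omega_j|a_j''|^2\le\sqrt{pN}.
\end{align}
In particular $\sum_j\omega_ja_j^2\le C\rho^2$. As in Step 4, \eqref{eq:V} now gives $\|V_\sigma\|_{L^r}\le C\sqrt{r(n+r)}$.

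For $U_\sigma$ we use
\begin{align*}
\min\Big(1,\frac{a_j}\sigma\Big)^4\le C\big(1+|a_j'|^4\big)\min\Big(1,\frac{\rho^2}{\sigma^2p}\Big)^2+C\min\Big(1,\frac{\rho^2|a_j''|^2}{\sigma^2p}\Big).
\end{align*}
Insert this into \eqref{eq:U} and apply \eqref{eq:weights} and \eqref{eq:rho}. With $\varepsilon=N/p\le1$, the result is
\begin{align*}
\|U_\sigma\|_{L^r}\le C\sqrt r\,\min\Big(\sqrt p,\frac{n+r}{\sigma^2\sqrt p}\Big)+C\sqrt{r(N+r)}\,\min\Big(\varepsilon^{-1/2},\frac{\varepsilon^{1/4}}\sigma\Big).
\end{align*}
In \eqref{eq:split}, the first minimum integrates to at most $2\sqrt{n+r}$ and the second to at most $C\varepsilon^{1/4}\log(e/\varepsilon)\le C$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coupling} (Gaussian approximation)}

For each $i$, use an independent auxiliary variable to sample $g_i$ from its conditional law given $S_i$ in the coupling of Lemma \ref{lem:row}, with $Q=Q_i$. Let $\mathcal G_i$ be generated by the first $i$ rows of $X$ and $\eta$ and the first $i$ auxiliary variables. Given $\mathcal G_{i-1}$, the vector $g_i$ is standard Gaussian and $\Delta_i=\sqrt p\,(S_i-g_i)$ satisfies the bounds of the lemma. In particular, the $g_i$ are independent.

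With $G=\Gamma(g)$, the identity \eqref{eq:rep} becomes
\begin{align*}
\mathcal E=\Gamma(\Delta)+\off(BB^\top).
\end{align*}
Since $\|\off(BB^\top)\|_{(k)}\le2\|BB^\top\|_{(k)}$, Lemma \ref{lem:B} takes care of the second term.

The norm $\|\Gamma(\Delta)\|_{(k)}$ is the maximum of $\tr(U^\top\Gamma(\Delta)V)$ over $U,V\in\RR^{n\times k}$ with $\|U\|,\|V\|\le1$. By (F3), it suffices to bound $\tr(H\Gamma(\Delta))$ for $81^{kn}$ matrices $H=(UV^\top+VU^\top)/2$. Each has norm at most $1$ and rank at most $2k$. Fix one of them and put $C_1=\max(2,\sqrt{\kappa-1})$. Then
\begin{align*}
\tr(H\Gamma(\Delta))=C_1\sum_{i=1}^n\langle\theta_i,\Delta_i\rangle,\qquad\theta_i=C_1^{-1}\big(\kappa_3H_{ii},\,2H_{i1},\dots,2H_{i,i-1},\,\tau H_{ii}\big),
\end{align*}
and we have $|\theta_i|\le1$ and $\sum_i|\theta_i|^2\le2k$.

\begin{proof}[Proof of \eqref{eq:op}]
Let $k=1$ and $N=n+t$. Let $\mathbf 1_i$ be the indicator that $Q_i$ is $N$-flat, which is $\mathcal G_{i-1}$-measurable. Lemma \ref{lem:row}(b) and successive conditioning give
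\begin{align*}
\EE\exp\Big(c\sum_i\mathbf 1_i\langle\theta_i,\Delta_i\rangle\Big)\le e^{CN}.
\end{align*}
Hence, with probability at least $1-e^{-N}$, the sum is at most $CN$ for all $81^n$ choices of $H$. By Lemma \ref{lem:flat}, all indicators equal one with probability at least $1-e^{-N}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:kyfan}]
Let $s=1+K\sqrt{2L}$, with $K$ from (F2), and let $\delta_i$ be the distance in Lemma \ref{lem:row}(a) for $Q_i$ and $\theta_i$. We first show that
\begin{align}\label{eq:deltas}
P\Big(\sum_i\delta_i^2>CL^2(kn+t)\Big)\le e^{-t}.
\end{align}
Let $M$ be the $n\times(n+1)$ matrix with $M_{il}=\theta_{il}$ for $1\le l<i$ and all other entries zero. Let $f$ be the Frobenius distance to the set of $n\times p$ matrices whose entries in row $i$ are bounded by $(s-1)|\theta_i|$ in absolute value. The vector $\sqrt p\,Q_i^\top\theta_i'$ is the $i$-th row of $\sqrt p\,MQ$ plus $\theta_{i0}x_0$. Therefore
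\begin{align*}
\sum_i\delta_i^2\le f(\sqrt p\,MQ)^2 .
\end{align*}

Up to a zero column and a factor at most one, $M$ is the triangular truncation of $H$. By Matsaev's theorem \cite[Chapter III]{GK70}, this truncation has norm at most $C_2r$ on the Schatten class of order $r\ge2$, for a numerical constant $C_2$. So the $r$-th powers of the singular values of $M$ sum to at most $2k(C_2r)^r$.

Take $r=2+2L$. Let $\Pi$ be the spectral projection of $M^\top M$ for the singular values at most $eC_2r$, and put $M'=M\Pi$ and $M''=M-M'$. Then
\begin{align*}
\|M'\|\le CL,\qquad\|M''\|_F^2\le2k(C_2r)^2e^{-2L}\le Ckn/p .
\end{align*}
Moreover, row $i$ of $M'$ has length at most $|\theta_i|$, and column $0$ of $M'$ vanishes. By \eqref{eq:bartlett},
\begin{align*}
f(\sqrt p\,MQ)\le f(M'\bar X)+\|M'B\|_F+\sqrt p\,\|M''\|_F .
\end{align*}
The last term is at most $C\sqrt{kn}$. The middle term is controlled by Lemma \ref{lem:B}, because
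\begin{align*}
\|M'B\|_F^2\le\max\big(\|M'\|^2,\ \|M'\|_F^2/k\big)\,\|BB^\top\|_{(k)}\le CL^2\|BB^\top\|_{(k)} .
\end{align*}
The first term is a convex $CL$-Lipschitz function of $X$. If $X$ is replaced by $K$ times a standard Gaussian matrix, the entries in row $i$ of $M'\bar X$ are centered normal with variance at most $K^2|\theta_i|^2$. The second moment of $f(M'\bar X)$ is then at most
\begin{align*}
Cp\sum_i|\theta_i|^2e^{-(s-1)^2/(2K^2)}\le Ckp\,e^{-L}\le Ckn .
\end{align*}
Now (F2) completes the proof of \eqref{eq:deltas}.

Let $\lambda=c/(Ls)$, which is of order $L^{-3/2}$. Since $\delta_i$ is $\mathcal G_{i-1}$-measurable, Lemma \ref{lem:row}(a) gives
\begin{align*}
\EE\exp\Big(\lambda\sum_i\langle\theta_i,\Delta_i\rangle-Ckn-C\lambda^2\sum_i\delta_i^2\Big)\le1 .
\end{align*}
Together with \eqref{eq:deltas}, this shows that $\sum_i\langle\theta_i,\Delta_i\rangle\le CL^{3/2}(kn+t)$ with probability at least $1-2e^{-t}$. Replace $t$ by $t+5kn$ and take the union bound over $H$.
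\end{proof}

\begin{proof}[Proof of the lower bound]
Let $A$ and $A'$ be the off-diagonal parts of $XX^\top$ and $\sqrt p\,G$ in any coupling. Then $\|A-A'\|\le2\|\mathcal E\|$, and
\begin{align*}
|\tr A^3-\tr A'^3|=\big|\tr\big((A-A')(A^2+AA'+A'^2)\big)\big|\le3\|\mathcal E\|\big(\|A\|_F^2+\|A'\|_F^2\big).
\end{align*}
We have $\EE\tr A^3=n(n-1)(n-2)p$ and $\EE\tr A'^3=0$. Each entry of $A$ and $A'$ has $L^4$ norm at most $C\sqrt p$, so the last bracket has $L^2$ norm at most $Cn^2p$. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:emp} (LDP for the empirical measure)}

We pass from $W_n$ to $Y=G/\sqrt n$ and then compute the rate function for $Y$. We write $Y^\circ$ for the matrix $Y$ with $\kappa=3$, that is, for the normalized GOE. Two general results for Polish spaces are needed here and in the next section.

\begin{enumerate}
\item[(M)] \emph{Mixtures} \cite{Big04}. Suppose that $\Theta_n$ satisfies an LDP with good rate $\psi$. Suppose that, whenever $\theta_n\to\theta$, the law of $Z_n$ given $\Theta_n=\theta_n$ satisfies an LDP with a rate $I_\theta(\cdot)$ that is jointly lower semicontinuous. Then $Z_n$ satisfies an LDP with rate $\inf_\theta\{I_\theta+\psi(\theta)\}$.
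\item[(A)] \emph{Approximations} \cite[Theorem 4.2.16]{DZ98}. Suppose that $Z_n$ is exponentially tight and has exponentially good approximations $Z_n^{R}$, which satisfy LDPs with rates $I_R$ decreasing in $R$. Then $Z_n$ satisfies an LDP whose good rate is the lower semicontinuous envelope of $\inf_RI_R$.
\end{enumerate}

By Lidskii's inequality, the Wasserstein distance between the empirical measures of two symmetric matrices is at most $1/n$ times the norm $\|\cdot\|_{(n)}$ of their difference. Apply \eqref{eq:kyfan} with $k=n$ and $t=Rn^2$. For $W_n$ and $Y$, this distance is then at most $C(1+R)L^{3/2}\sqrt{n/p}$ with probability at least $1-e^{-Rn^2}$. The bound tends to zero for each $R$, so the two empirical measures are exponentially equivalent. It suffices to prove the theorem for $Y$ \cite[Theorem 4.2.13]{DZ98}.

The sets $\{m_2\le R\}$ are compact in $\mathcal P_1$, and $P(\|Y\|_F^2>Rn)\le e^{-cRn^2}$ for large $R$. The same holds for the other matrices below. Their empirical measures are thus exponentially tight in $\mathcal P_1$, and LDPs in the weak topology extend to $\mathcal P_1$. In particular, $Y^\circ$ satisfies the LDP of \cite{BG97} in $\mathcal P_1$, with rate $\bar{\mathcal I}_G$.

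\medskip\noindent\emph{The case $\kappa\le3$.}
Let $D$ be a diagonal matrix with i.i.d.\ $\mathcal N(0,(3-\kappa)/n)$ entries, independent of $Y$. Then
\begin{align}\label{eq:twoway}
Y^\circ\overset d=Y+D,\qquad Y\overset d=Y^\circ-\Big(1-\sqrt{(\kappa-1)/2}\Big)\diag(Y^\circ).
\end{align}
These relations persist when each matrix $M$ is replaced by its traceless part $M_0=M-n^{-1}(\tr M)I_n$. Translating a centered measure by $b$ increases $\bar{\mathcal I}_G$ by $b^2/2$. By the contraction principle, the empirical measure of $Y_0^\circ$ therefore has rate $\bar{\mathcal I}_G$ on centered measures and rate $+\infty$ elsewhere.

We claim that the same holds for $Y_0$. Since $\|D\|\to0$ in probability, the first relation in \eqref{eq:twoway} shows that, for large $n$, the probability of a set under $Y_0$ is at most twice that of its $\varepsilon$-neighborhood under $Y_0^\circ$. This gives the upper bound, because the rate is good.

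For the lower bound, condition on the eigenvalues of $Y_0^\circ$ and suppose that their empirical measure has $m_2\le R$. By orthogonal invariance, each diagonal entry of $Y^\circ_0$ is then centered with variance at most $2R/n$. So the modification in the second relation moves the empirical measure by less than $\varepsilon$ with conditional probability at least $1/2$. Taking $R$ large gives the lower bound.

Finally, $n^{-1}\tr Y\sim\mathcal N(0,(\kappa-1)/n^2)$ is independent of $Y_0$ and has rate $b^2/(\kappa-1)$. The contraction principle yields the rate $\bar{\mathcal I}_G+\chi m_1^2$.

\medskip\noindent\emph{The case $\kappa>3$.}
Now we can write
\begin{align}\label{eq:sum}
Y=Y^\circ+D,
\end{align}
where $D$ is an independent diagonal matrix with i.i.d.\ $\mathcal N(0,(\kappa-3)/n)$ entries. A superscript $R$ will denote clipping at $\pm R$, for numbers, diagonal matrices and measures. We have $\|D-D^R\|_{(n)}\le\|D\|_F^2/R$, and $P(\|D\|_F^2>\varepsilon Rn)\le e^{Cn-c\varepsilon Rn^2}$. Hence the empirical measures of $Y^\circ+D^R$ are exponentially good approximations.

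The empirical measure of $D^R$ satisfies an LDP on the probability measures on $[-R,R]$, with speed $n^2/2$ and rate $m_2(\nu)/(\kappa-3)$. The upper bound is a $\chi^2$ tail estimate, and the lower bound follows by prescribing each entry up to a small error. By \cite{GZ02}, if deterministic and uniformly bounded diagonal matrices $D_n$ have limiting measure $\nu$, then the empirical measure of $Y^\circ+D_n$ satisfies an LDP with rate
\begin{align*}
\bar{\mathcal I}_G(\mu)-\bar J(\nu,\mu)+\tfrac12m_2(\nu).
\end{align*}
We apply (M) and then (A). Since $\frac12+\frac1{\kappa-3}=\frac\alpha2$, the rate for $Y$ is the lower semicontinuous envelope of $\bar{\mathcal I}_G-\Phi$, where
\begin{align*}
\Phi(\mu)=\sup\Big\{\bar J(\nu,\mu)-\frac\alpha2m_2(\nu):\ \nu\text{ compactly supported}\Big\}.
\end{align*}
Translating $\nu$ by $b$ adds $b\,m_1(\mu)$ to $\bar J(\nu,\mu)$. Optimizing over $b$ gives $\Phi=-\chi m_1^2+\bar{\mathcal H}_\kappa$. It remains to show that $\bar{\mathcal I}_G-\Phi$ is already lower semicontinuous.

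Let $\Psi=m_2/(2\alpha)-\Phi$. By \eqref{eq:HCIZ} and the Cauchy--Schwarz inequality, $\bar J(\nu,\cdot)$ vanishes at $\delta_0$ and is $\sqrt{m_2(\nu)}$-Lipschitz for the Wasserstein distance of order two. Hence $\Psi$ is nonnegative and continuous for that distance. For real $d,y,y'$ with $|y|\le R$, put $\hat d=d^{R/\alpha}$. Since $(d-\hat d)(y-\alpha\hat d)\le0$, expanding the square gives
\begin{align*}
d(y+y')-\frac\alpha2d^2\le\hat dy-\frac\alpha2\hat d^{\,2}+\frac{2R|y'|+y'^2}{2\alpha}.
\end{align*}
In \eqref{eq:HCIZ}, apply this to the diagonal entries of $D_n$, $O\Lambda_n^RO^\top$ and $O(\Lambda_n-\Lambda_n^R)O^\top$. By convexity, the terms $2R|y'|+y'^2$ sum to at most $\tr\Lambda_n^2-\tr(\Lambda_n^R)^2$. We obtain
\begin{align*}
\Phi(\mu)\le\Phi(\mu^R)+\frac{m_2(\mu)-m_2(\mu^R)}{2\alpha},\qquad\text{that is,}\qquad\Psi(\mu)\ge\Psi(\mu^R).
\end{align*}
Thus $\Psi(\mu)=\sup_R\Psi(\mu^R)$ is a supremum of continuous functions on $\mathcal P_1$. The function $\bar{\mathcal I}_G-m_2/(2\alpha)$ is lower semicontinuous because $\alpha>1$. So is their sum $\bar{\mathcal I}_G-\Phi$. \qed

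\subsection{Proof of Theorem \ref{thm:spec} (LDP for the spectral measure)}

We again reduce to $Y$. We then treat the extreme eigenvalues, add independent weights following \cite{GNR16}, and finally restore the first row of the matrix. All LDPs in this section have speed $n/2$.

Metrize the weak topology by the uniform distance of Stieltjes transforms on $\{\operatorname{Im}z\ge1\}$. By the resolvent identity and Weyl's inequality, the spectral measure and the ordered eigenvalues are $1$-Lipschitz functions of the matrix in operator norm. By \eqref{eq:op} with $t=Rn$, these objects are exponentially equivalent for $W_n$ and $Y$. It suffices to consider $Y$.

\begin{proof}[Proof of (a)]
Write $\ext_k$ for the vector of the $k$ largest and $k$ smallest eigenvalues. Let $\Theta$ be a deterministic symmetric matrix whose eigenvalues are $\theta_1\ge\dots\ge\theta_r\ge0\ge\theta_{r+1}\ge\dots\ge\theta_{2r}$ and otherwise zero. The density of $Y^\circ+\Theta$ with respect to the law of $Y^\circ$ is $M\mapsto\exp(\frac n2\tr\Theta M-\frac n4\tr\Theta^2)$. From the asymptotics of the corresponding spherical integral, Guionnet and Husson \cite{GH22} derived an LDP for $\ext_r(Y^\circ+\Theta)$. In our normalization its good rate is
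\begin{align}\label{eq:GH}
\sum_{i=1}^{2r}\Big(\mathcal F(x_i)-J(|\theta_i|,x_i)+\frac{\theta_i^2}2\Big)
\end{align}
on the ordered set in the theorem, and $+\infty$ elsewhere. The case $\Theta=0$ is the claim for $\kappa=3$.

For $\kappa<3$ we use \eqref{eq:twoway} as before. The upper bound follows from $\|D\|\to0$. For the lower bound, condition on the eigenvalues of $Y^\circ$ and suppose that $\|Y^\circ\|\le R$ and $|n^{-1}\tr Y^\circ|\le\varepsilon$. The second condition fails with probability at most $2e^{-\varepsilon^2n^2/4}$, which is negligible. By concentration on the sphere, $\|\diag(Y^\circ)\|\le2\varepsilon$ with conditional probability tending to one. This gives the lower bound.

For $\kappa>3$ we use \eqref{eq:sum}. For $r\ge k$, let $D_r$ retain the positive parts of the $r$ largest entries of $D$ and the negative parts of the $r$ smallest, with their signs. Then
\begin{align*}
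P(\|D-D_r\|>\varepsilon)\le2n^r\exp\Big(-\frac{rn\varepsilon^2}{2(\kappa-3)}\Big),
\end{align*}
so the vectors $\ext_k(Y^\circ+D_r)$ are exponentially good approximations. The ordered vector of retained values satisfies an LDP with rate $\sum_i\theta_i^2/(\kappa-3)$, since there are only polynomially many choices for their positions. By Weyl's inequality, \eqref{eq:GH} also holds along convergent sequences of parameters $\theta$.

By (M), the rate for $\ext_r(Y^\circ+D_r)$ is the infimum over ordered $\theta$ of
\begin{align*}
\sum_{i=1}^{2r}\Big(\mathcal F(x_i)-J(|\theta_i|,x_i)+\frac\alpha2\theta_i^2\Big).
\end{align*}
Since $\partial_\theta J(\theta,x)$ is nondecreasing in $|x|$, sorting the $\theta_i$ on each side cannot increase this sum. The order constraint may therefore be dropped, and the infimum is $\sum_i\mathcal F_\kappa(x_i)$. Projecting to $\ext_k$ gives the stated rate for every $r\ge k$, and (A) completes the proof.
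\end{proof}

\begin{proof}[Proof of (b)]
Let $b=Y_{11}$, let $y$ be the rest of the first column of $Y$, and let $Y'$ be the remaining minor. Put $a=|y|^2$, and let $\nu_n$ be the spectral measure of $Y'$ at the vector $y/|y|$. By Schur's formula, the spectral measure $\mu$ of $Y$ at $e_1$ is determined by
\begin{align}\label{eq:schur}
\Big(\int\frac{d\mu(x)}{z-x}\Big)^{-1}=z-b-a\int\frac{d\nu_n(x)}{z-x}.
\end{align}
The variables $b,a,\nu_n$ are independent, and the first two have rates $b^2/(\kappa-1)$ and $a-1-\log a$. We claim that $\nu_n$ satisfies an LDP with good rate
\begin{align*}
\mathcal I'(\nu)=\mathcal K(\musc|\nu)+\sum_{x\in E(\nu)}\mathcal F_\kappa(x).
\end{align*}

The vector $y/|y|$ is uniform on the sphere and independent of $Y'$. So $\nu_n$ is distributed as the normalization of $n^{-1}\sum_ig_i^2\delta_{\lambda_i'}$, where the $\lambda_i'$ are the ordered eigenvalues of $Y'$ and the $g_i$ are independent standard normal variables. Part (a) applies to $Y'$, and in particular $\nu_n$ is exponentially tight.

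Define $\nu_n^r$ by replacing all but the $r$ largest and $r$ smallest $\lambda_i'$ by the corresponding quantiles $\gamma_i$ of $\musc$. No atom moves by more than $\varepsilon$ unless one of two events occurs. The first is that the empirical measure of $Y'$ leaves a fixed neighborhood of $\musc$. By Gaussian concentration \cite{GZ00}, its probability is exponentially small in $n^2$. The second is that $r$ eigenvalues lie outside $[-2-\varepsilon/2,2+\varepsilon/2]$. By (a), its rate is at least $r\inf_{x\ge2+\varepsilon/2}\mathcal F_\kappa(x)$. Hence the $\nu_n^r$ are exponentially good approximations.

The bulk part $n^{-1}\sum_ig_i^2\delta_{\gamma_i}$ satisfies an LDP on the finite measures on $[-2,2]$, with good rate $\mathcal K(\musc|\nu)+\nu(\RR)-1$, see \cite{Naj02,GNR16}. Each of the $2r$ remaining weights $g_i^2/n$ has rate $t$ at $t\ge0$. These objects are independent of each other and of the extreme eigenvalues.

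We apply the contraction principle to the normalization. A total mass $m$ costs $m-1-\log m$, which is minimal at $m=1$, and unused extreme eigenvalues can be placed at $\pm2$. So $\nu_n^r$ has rate $\mathcal I'$ on the measures with at most $r$ points of $E(\nu)$ on each side of $[-2,2]$, and rate $+\infty$ elsewhere.

The function $\mathcal I'$ is lower semicontinuous, because every point in the support of a weak limit is a limit of points in the supports. If $\mathcal I'(\nu)<\infty$, moving all but finitely many outliers to $\pm2$ approximates $\nu$ without increasing $\mathcal I'$. Thus (A) proves the claim.

The map $(b,a,\nu_n)\mapsto\mu$ in \eqref{eq:schur} is continuous, and it is injective for $a>0$. On triples of finite rate, $b=m_1(\mu)$ and $\sqrt a$ are the first Jacobi coefficients of $\mu$, and the third component is $\mu'$. The contraction principle gives the rate
\begin{align*}
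\frac{b^2}{\kappa-1}+(a-1-\log a)+\mathcal I'(\mu').
\end{align*}
The sum rule of Killip and Simon \cite{KS03} states that $\mathcal I_G(\mu)=\sum_k(d_k^2/2+c_k^2-1-\log c_k^2)$, where $d_k$ and $c_k$ are the diagonal and off-diagonal Jacobi coefficients of $\mu$. Hence
\begin{align*}
\mathcal I_G(\mu)=\frac{b^2}2+(a-1-\log a)+\mathcal I_G(\mu').
\end{align*}
By the properties of $\mathcal F_\kappa$ listed after the theorem, $\mathcal I'(\mu')$ is finite exactly when $\mathcal I_G(\mu')$ is. In that case $\mathcal I'(\mu')=\mathcal I_G(\mu')-\sum_{x\in E(\mu')}\mathcal H_\kappa(x)$, and the stated formula follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor:four} (four moments)}

For a centered function $w$ of $X_{11}$ with finite fourth moment, let $X(w)$ be obtained by applying this function to each entry of $X$, and put
\begin{align*}
W(w)=\frac1{\sqrt{np}}\big(X(w)X(w)^\top-p\,\EE w^2\,I_n\big).
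\end{align*}
The largest eigenvalue of $W(w)$ converges to $2\EE w^2$ by \cite[Theorem 1]{CP12}. Oliveira's lower tail bound \cite{Oli16} shows that the smallest is at least $-C_3\|w\|_{L^4}^2$ with probability tending to one, for a numerical constant $C_3\ge3$. So $\|W(w)\|\le C_3\|w\|_{L^4}^2$ with probability tending to one.

Given $\varepsilon\in(0,1)$, write $X_{11}=u+v$, where $u$ is a bounded centered function of $X_{11}$ with variance one and $\|v\|_{L^4}\le\varepsilon$. By polarization,
\begin{align*}
W_n-W(u)=W(v)+\tfrac12W\big(\varepsilon^{1/2}u+\varepsilon^{-1/2}v\big)-\tfrac12W\big(\varepsilon^{1/2}u-\varepsilon^{-1/2}v\big).
\end{align*}
With probability tending to one, this has norm at most $C\varepsilon$, where $C$ does not depend on $\varepsilon$. Theorem \ref{thm:coupling} couples $W(u)$ with a Gaussian matrix at distance tending to zero. The diagonal of that matrix tends to zero in norm, so it may be replaced by an independent GOE diagonal. Letting $\varepsilon$ tend to zero slowly with $n$ proves the corollary. \qed

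\end{document}
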